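# The range of $\mathcal R$-sectoriality of an elliptic system is an open interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a divergence-form elliptic system of order $2m$ with bounded measurable complex coefficients and mixed boundary conditions on a rough open set. We prove that uniform $L^p$-boundedness of $(1+tA)^{-1}$ at one exponent $p$ implies $\mathcal R$-sectoriality and a bounded $H^\infty$-calculus, with the $L^2$ angle, at $p$ and at all nearby exponents. Hence these properties hold on the same open interval, and they all fail at its endpoints in $(1,\infty)$. The interval is stable under small $L^\infty$ perturbations of the coefficients. Its guaranteed excess over the Sobolev range is linear in the ellipticity ratio, and this order is optimal.

## 1. Setting and results

### 1.1 Setting

Let $\Omega\subset\mathbb R^d$ be open and nonempty, $R=\operatorname{diam}\Omega\in(0,\infty]$, and $L^p=L^p(\Omega;\mathbb C^N)$. Functions on $\Omega$, and their derivatives, are extended by zero. We write $\|u\|_F$ for the $L^2(F)$ norm. For an operator $T$ on $L^2$, $\|T\|_{p\to q}$ is the best constant in $\|Tf\|_q\le C\|f\|_p$ for $f\in L^2\cap L^p$. Put
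$$\gamma_p=d\,|1/2-1/p|.$$

Throughout, $D^lu$ means either $\nabla^lu$ for all $l$, or $(u,\nabla u,\dots,\nabla^lu)$ for all $l$. The second convention allows lower-order terms. Let $V$ be a closed subspace of $W^{m,2}(\Omega;\mathbb C^N)$ containing $C_c^\infty$, with the following properties.

**(V1)** $\chi V\subset V$ for all $\chi\in C_b^\infty(\mathbb R^d)$.

**(V2)** If $0\le l\le m$, $2\le q<\infty$ and $\gamma_q\le m$, then
$$h^l\|D^lu\|_2+h^{\gamma_q}\|u\|_q\le C_q\big(\|u\|_2+h^m\|D^mu\|_2\big)\qquad(u\in V,\ 0<h<R).$$

The two main examples are these.

**(D)** $\Omega$ is arbitrary and $V=W_0^{m,2}$. This includes $\Omega=\mathbb R^d$.

**(T)** The setting of Tolksdorf [T]. Here $\Omega$ is a bounded domain, $D^l=\nabla^l$, and $V=\prod_iW^{m,2}_{\Gamma_i}(\Omega)$ with closed Dirichlet parts $\Gamma_i\subset\partial\Omega$. With $\Gamma=\bigcap_i\Gamma_i$, each point of $\overline{\partial\Omega\setminus\Gamma}$ has an $M$-bi-Lipschitz boundary chart onto $(-1,1)^d$.

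In both cases $V$ has an extension operator that is bounded for the $L^2$ and $W^{m,2}$ norms. In case (T) its bounds depend only on $d,m,M$ [T, §2.2]. The Gagliardo–Nirenberg inequalities on $\mathbb R^d$ then give (V2), after absorbing intermediate derivatives. The same argument applies whenever such an extension exists and either $\Omega$ is bounded or the second convention is used.

Let $\mu$ be a measurable matrix function with $\|\mu\|_\infty\le\Lambda$. We assume that
$$\mathfrak a(u,v)=\int_\Omega\mu D^mu\cdot\overline{D^mv}\quad\text{satisfies}\quad\operatorname{Re}\mathfrak a(u,u)\ge\kappa\|D^mu\|_2^2\qquad(u\in V)$$
for some $\kappa>0$. Let $A$ be the associated operator on $L^2$, and let $\omega\le\arccos(\kappa/\Lambda)$ be its angle of sectoriality. The adjoint $A^*$ is of the same type.

If $e^{-tA}$ extends to a $C_0$-semigroup on $L^p$, its generator is denoted by $-A_p$. For bounded $\Omega$ this is the realization used in [T].

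Let $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$. An operator $B$ on $L^p$ that is sectorial of angle $\omega$ is *$\mathcal R$-sectorial of angle $\omega$* if $\{\lambda(\lambda+B)^{-1}:\lambda\in\Sigma_{\pi-\theta}\}$ is $\mathcal R$-bounded for each $\theta\in(\omega,\pi)$. It has a *bounded $H^\infty(\Sigma_\theta)$-calculus* if $\|\varphi(B)\|\le C\|\varphi\|_\infty$ for all $\varphi\in H_0^\infty(\Sigma_\theta)$, the bounded holomorphic functions with power decay at $0$ and $\infty$.

### 1.2 Known results

In case (T), Tolksdorf proved $\mathcal R$-sectoriality of angle $\theta\ge\omega$ for all $p\in(1,\infty)$ if $2m\ge d$, and for
$$\tfrac{2d}{d+2m}-\varepsilon<p<\tfrac{2d}{d-2m}+\varepsilon$$
if $2m<d$. His $\varepsilon$ is not quantified, depends on $\theta$, and is only asserted to be positive for $\theta>\omega$. The Sobolev range goes back to Davies [D1]. No fixed $\varepsilon>0$ works for all coefficients [D2, HMM].

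For an individual operator, let $p_\pm$ be the endpoints of the interval of exponents for which the semigroup is uniformly $L^p$-bounded. The best known results give a bounded $H^\infty$-calculus on the *interior* $(p_-,p_+)$. They are due to Blunck–Kunstmann [BK] and Auscher [A] on $\mathbb R^d$, and to Egert [E] and Bechtel [Be] for $m=1$ with mixed boundary conditions. These arguments lose a little in the exponent and do not decide what happens at $p_\pm$. Openness of the range is known for objects involving a gradient, namely Riesz transforms and square roots [A, S, Be].

For $m=1$, explicit ranges are given in [BE] for systems and in [EHRT] for equations. Stability under $L^\infty$ perturbations is known for Hölder–Gaussian kernel bounds [A2] and near real scalar coefficients [EHRT].

### 1.3 New results

**Theorem A.** For $1<p<\infty$ the following are equivalent.

1. $\sup_{t>0}\|(1+tA)^{-1}\|_{p\to p}<\infty$.
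2. $\sup_{t>0}\|e^{-tA}\|_{p\to p}<\infty$.
3. $\|e^{-h^{2m}A}\|_{2\to p}\le Ch^{-\gamma_p}$ for $0<h<R$. (For $p<2$, read $p\to2$.)
4. $A_p$ exists and is $\mathcal R$-sectorial of angle $\omega$.
5. $A_p$ exists, is sectorial of angle $\omega$, and has a bounded $H^\infty(\Sigma_\theta)$-calculus for every $\theta\in(\omega,\pi)$.

The set $\mathcal I(A)$ of these exponents is an **open** interval. It contains every $p\in(1,\infty)$ with $|1/p-1/2|\le m/d$. If $\Omega$ is bounded, it suffices to require 1 or 2 for small $t$.

For bounded $\Omega$ this is a dichotomy. If $p\in\mathcal I(A)$, then $A_p$ has maximal parabolic regularity, by Weis's theorem [W]. For every other $p\in(1,\infty)$, including the endpoints, $e^{-tA}$ does not even extend to a $C_0$-semigroup on $L^p$. To my knowledge, the openness is new even for scalar second-order operators with complex coefficients on $\mathbb R^d$.

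**Theorem B.** For every compact $K\subset\mathcal I(A)$ there is $\delta>0$ with the following property. If $\widetilde A$ has the same form domain and coefficients $\widetilde\mu$ with $\|\widetilde\mu-\mu\|_\infty\le\delta$, then $K\subset\mathcal I(\widetilde A)$.

**Theorem C.** Let $2m<d$.

(a) In cases (D) and (T) there is $c>0$, depending only on $d,m,N$ and, in case (T), on $M$, such that
$$\Big|\frac1p-\frac12\Big|\le\frac md+c\,\frac\kappa\Lambda\quad\Longrightarrow\quad p\in\mathcal I(A).$$

(b) There is $C=C(d,m)$ such that, for every sufficiently small value of $\kappa/\Lambda$, some real system with $N=d$ and Dirichlet conditions on the unit ball has $p\notin\mathcal I(A)$ for $\frac12-\frac1p=\frac md+C\frac\kappa\Lambda$.

The main interest of Theorem C is the case $m\ge2$. Our method also reaches $p=\infty$, where the usual interpolation argument gives no kernel bounds, as noted in the introduction of [A].

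**Corollary D.** If $(1+tA)^{-1}$, $t>0$, is uniformly bounded on $L^1$ and on $L^\infty$, then for $0<t<R^{2m}$ the operator $e^{-tA}$ has a kernel with
$$|K_t(x,y)|\le Ct^{-d/2m}\exp\big(-c(|x-y|^{2m}/t)^{1/(2m-1)}\big).$$

For self-adjoint second-order operators, the passage from on-diagonal to Gaussian bounds is known [CS].

The main new step is Proposition 4. It turns a global $L^2\to L^p$ bound for a power of the resolvent into a local inequality **with the same $p$**. Gehring's lemma then raises the exponent, as in Shen's work on Riesz transforms [S].

### 1.4 Quoted tools

For a ball $B$ write $[f]_{p,B}=(|B|^{-1}\int_B|f|^p)^{1/p}$.

**(F1) Gehring's lemma**, in the form of Giaquinta–Modica [G, Ch. V, Prop. 1.1]. Let $2<p<p_1$, $u\in L^p(B_0)$ and $G\in L^{p_1}(B_0)$. Suppose that
$$[u]_{p,B}\le C_1\big([u]_{2,2B}+[G]_{p,2B}\big)\quad\text{whenever }2B\subset B_0.$$
Then $[u]_{q,\frac12B_0}\le C([u]_{p,B_0}+[G]_{q,B_0})$, where $q\in(p,p_1)$ and $C$ depend only on $d,p,p_1,C_1$.

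**(F2) The Blunck–Kunstmann criterion** [BK], in the form of [A, Thm. 1.1; Thm. 2.1 on arXiv], which is also valid for vector-valued functions. Let $1<p_0<2$, and let $T$ and $P_r$ ($r>0$) be bounded linear operators on $L^2(\mathbb R^d)$. For a ball $B$ of radius $r$, put $C_1=4B$ and $C_j=2^{j+1}B\setminus2^jB$ for $j\ge2$. Suppose that, for all $B$ and all $f$ supported in $B$, the quantities
$$\|T(1-P_r)f\|_{C_j}\ \ (j\ge2),\qquad\|P_rf\|_{C_j}\ \ (j\ge1)$$
are at most $K2^{-jd}r^{-\gamma_{p_0}}\|f\|_{p_0}$. Then $T$ is $L^p$-bounded for $p_0<p\le2$, with a bound depending only on the dimensions, the exponents, $K$ and $\|T\|_{2\to2}$.

**(F3) Functional calculus.** An m-accretive Hilbert space operator that is sectorial of angle $\omega$ has a bounded $H^\infty(\Sigma_\theta)$-calculus for all $\theta>\omega$ (McIntosh; see [H, Ch. 7]). On $L^p$, $1<p<\infty$, a bounded $H^\infty(\Sigma_\theta)$-calculus implies $\mathcal R$-sectoriality of angle $\theta$ [KW, Thm. 5.3]. Injectivity is not needed: a reflexive space splits as $\ker B\oplus\overline{\operatorname{ran}B}$, and $\lambda(\lambda+B)^{-1}$ is the identity on $\ker B$.

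## 2. Estimates in $L^2$

Put
$$J_h=(1+h^{2m}A)^{-1},\qquad T_h=e^{-h^{2m}A},\qquad\beta=\tfrac{2m}{2m-1}.$$
Both $J_h$ and $T_h$ are contractions on $L^2$, and $(h^{2m}A)^jT_h$ is uniformly bounded. Since $\kappa\|D^mu\|_2^2\le\|Au\|_2\|u\|_2$,
$$h^m\|D^mJ_hf\|_2+h^m\|D^m(h^{2m}A)^jT_hf\|_2\le C_j\|f\|_2.\tag{1}$$
Under either convention, Leibniz's rule gives
$$|D^l(\chi u)-\chi D^lu|\le C\sum_{i<l}|\nabla^{l-i}\chi|\,|D^iu|.\tag{2}$$

For measurable $F\subset\mathbb R^d$ let $F^h=\{x:\operatorname{dist}(x,F)<h\}$. A *cutoff for $(F,h)$* is a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ near $F$, $\operatorname{supp}\chi\subset F^h$ and $|\nabla^l\chi|\le C_lh^{-l}$. Set
$$Y_h(u,F)=\sum_{l=0}^mh^l\|D^lu\|_F.$$

The first two lemmas are of a standard type. They follow Davies's method [D1] and Barton's Caccioppoli inequality [Ba], respectively.

**Lemma 1.** Let $E,F$ be measurable, $\delta=\operatorname{dist}(E,F)$, and $\theta\in(\omega,\pi)$. For $z\neq0$ with $|\arg z|\ge\theta$, and for $h>0$,
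$$\|1_Fz(z-A)^{-1}1_E\|_{2\to2}\le Ce^{-c\delta|z|^{1/2m}},\tag{3}$$
$$\|1_F(h^{2m}A)^jT_h1_E\|_{2\to2}\le C_je^{-c(\delta/h)^\beta}.\tag{4}$$
The constants in (4) depend on $\mu$ only through $\kappa$ and $\Lambda$.

*Proof.* We may assume $E,F\subset\Omega$. For (3), put $h=|z|^{-1/2m}$. If $h\ge R$, then $\delta\le h$ and (3) is just sectoriality. So let $h<R$.

Give $V$ the norm $\|u\|_2+h^m\|D^mu\|_2$, and let $\mathcal A:V\to V^*$ represent $\mathfrak a$. By Lax–Milgram, $h^{2m}(|z|+\mathcal A)$ has a uniformly bounded inverse. So does $\mathcal B=h^{2m}(\mathcal A-z)$, because
$$(\mathcal A-z)^{-1}=\big[1+(|z|+z)(A-z)^{-1}\big](|z|+\mathcal A)^{-1}$$
and $z(A-z)^{-1}:L^2\to V$ is uniformly bounded, as in (1).

Let $\psi$ be the mollification at scale $h$ of $\min\{\operatorname{dist}(\cdot,E),\delta\}/h$. Then $\psi\le1$ on $E$, $\psi\ge\delta/h-1$ on $F$, and $|\nabla^l\psi|\le C_lh^{-l}$ for $l\ge1$. By (2) and (V2),
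$$\|e^{c\psi}\mathcal Be^{-c\psi}-\mathcal B\|_{V\to V^*}\le Cc\qquad(0<c\le1).$$
For small $c$, a Neumann series bounds $e^{c\psi}\mathcal B^{-1}e^{-c\psi}$. This gives (3).

For (4), fix $\theta\in(\arccos(\kappa/\Lambda),\pi/2)$. Write the operator as a Cauchy integral over the boundary of $\Sigma_\theta\cup\{|z|<\rho h^{-2m}\}$, where $\rho\ge1$. By (3), the norm in (4) is at most $C_j\exp(2\rho-c\rho^{1/2m}\delta/h)$. Take $\rho=\max\{1,\varepsilon(\delta/h)^\beta\}$ with $\varepsilon$ small. ∎

**Lemma 2.** For $u\in\operatorname{dom}A$, measurable $F$, and $0<h<R$,
$$Y_h(u,F)^2\le CZ,\qquad Z:=\|u\|_{F^h}\big(\|u\|_{F^h}+h^{2m}\|Au\|_{F^h}\big).$$

*Proof.* We drop $u$ from the notation. Let $Y_s^-$ be $Y_s$ without the term $l=m$. Let $s\le h$, and let $\chi$ be a cutoff for $(E,s)$. Applying (V2) to $\chi u$ at scale $\varepsilon s$, with $0<\varepsilon<1$, gives
$$Y_s^-(E)\le C\varepsilon Y_s(E^s)+C\varepsilon^{-m}\|u\|_{E^s}.$$
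By (2), $s^{2m}|\mathfrak a(\chi u,\chi u)-\mathfrak a(u,\chi^2u)|\le CY_s(E^s)Y_s^-(E^s)$. Ellipticity therefore gives
$$Y_s(E)^2\le Cs^{2m}\|Au\|_{E^s}\|u\|_{E^s}+CY_s(E^s)Y_s^-(E^s).$$
Insert the first inequality, with $E^s$ in place of $E$, into the second. For every $\eta>0$ we obtain
$$Y_s(E)^2\le\eta Y_s(E^{2s})^2+C_\eta Z\quad\text{if }E^{2s}\subset F^h.$$

Take $s_n=2^{-n-2}h$, $E_0=F$ and $E_{n+1}=E_n^{2s_n}\subset F^h$. The bounded sequence $y_n=Y_{s_n}(E_n)^2$ satisfies $y_n\le4^m\eta y_{n+1}+C_\eta Z$. With $4^m\eta=1/2$, iteration gives $y_0\le CZ$. ∎

The next lemma says that, away from the support of the data, the highest power of the resolvent controls all lower powers. No norm of the data appears.

**Lemma 3.** Let $B=B(x_0,r)$ with $r<R$. Let $g\in L^2$ be supported in $B$, and let $v_j=J_r^jg$. Then
$$Y_r(v_j,\mathbb R^d\setminus2B)\le C_k\|v_k\|_2\qquad(1\le j\le k).$$

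*Proof.* Put $w_j=v_{k-j}$. For $j<k$ we have $w_j\in\operatorname{dom}A$ and $w_{j+1}=w_j+r^{2m}Aw_j$. For $0<\delta\le1$ let $F_\delta=\{|x-x_0|\ge(1+\delta)r\}$, so that $(F_\delta)^{\delta r/2}\subset F_{\delta/2}$. Define the finite numbers
$$z_{2j}=\sup_{0<\delta\le1}\delta^{2mj}\|w_j\|_{F_\delta}\quad(0\le j\le k),$$
$$z_{2j+1}=\sup_{0<\delta\le1}\delta^{2mj}Y_{\delta r}(w_j,F_\delta)\quad(0\le j<k).$$
Then $z_0\le\|v_k\|_2$. Also $z_{2k}=0$, because $w_k=g$ vanishes outside $B$.

For $j<k$, Lemma 2 with $h=\delta r/2$ gives
$$Y_{\delta r}(w_j,F_\delta)^2\le C\|w_j\|_{F_{\delta/2}}\big(\|w_j\|_{F_{\delta/2}}+\delta^{2m}\|w_{j+1}\|_{F_{\delta/2}}\big).$$
Multiplying by $\delta^{4mj}$, we get $z_{2j+1}^2\le Cz_{2j}(z_{2j}+z_{2j+2})$.

For $j+1<k$, let $\chi$ be a cutoff for $(F_\delta,\delta r/2)$. Then
$$\begin{aligned}\|w_{j+1}\|_{F_\delta}^2&\le\langle w_{j+1},\chi w_{j+1}\rangle=\langle w_j,\chi w_{j+1}\rangle+r^{2m}\mathfrak a(w_j,\chi w_{j+1})\\&\le C\delta^{-2m}\,Y_{\delta r/2}(w_j,F_{\delta/2})\,Y_{\delta r/2}(w_{j+1},F_{\delta/2}).\end{aligned}$$
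Multiplying by $\delta^{4m(j+1)}$, we get $z_{2j+2}^2\le Cz_{2j+1}z_{2j+3}$.

Thus
$$z_i^2\le Cz_{i-1}(z_{i-1}+z_{i+1})\qquad(1\le i\le2k-1).$$
If $z_{i+1}\le C'z_i$, this and Young's inequality give $z_i\le C''z_{i-1}$. Starting from $z_{2k}=0$, downward induction yields $z_i\le C_kz_{i-1}$ for every $i$. Hence all $z_i$ are bounded by a multiple of $z_0$. Now take $\delta=1$. ∎

## 3. Localization and self-improvement

For $2<p\le\infty$ and an integer $k\ge1$, consider the property
$$\|J_h^k\|_{2\to p}\le Kh^{-\gamma_p}\qquad(0<h<R).\tag{$S_{p,k}$}$$

**Proposition 4 (localization without loss).** Assume $(S_{p,k})$. For all $u\in\operatorname{dom}A^k$ and all balls $B\subset\mathbb R^d$ of radius $r<R$,
$$\|u\|_{L^p(B)}\le CKr^{-\gamma_p}\sum_{j=0}^kr^{2mj}\|A^ju\|_{2B}.\tag{5}$$

*Proof.* Let $g\in L^2$ be supported in $B$, and let $\chi$ be a cutoff for $(2B,r)$. Put
$$v_j=(J_r^*)^jg,\qquad u_j=(1+r^{2m}A)^ju.$$
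By duality, $\|v_k\|_2\le Kr^{-\gamma_p}\|g\|_{p'}$.

For $0\le j<k$ we have $v_j=(1+r^{2m}A^*)v_{j+1}$, and hence
$$\langle\chi u_j,v_j\rangle-\langle\chi u_{j+1},v_{j+1}\rangle=r^{2m}\big[\mathfrak a(\chi u_j,v_{j+1})-\mathfrak a(u_j,\chi v_{j+1})\big].$$
The two integrands on the right agree on $2B$ and vanish outside $3B$. So the modulus of the right side is at most
$$C\,Y_r(u_j,3B)\,Y_r(v_{j+1},\mathbb R^d\setminus2B)\le C\big(\|u_j\|_{4B}+\|u_{j+1}\|_{4B}\big)\|v_k\|_2.$$
Here we used Lemma 2 for $A$ and Lemma 3 for $A^*$.

Sum over $j$. Since $\langle\chi u_0,v_0\rangle=\langle u,g\rangle$ and $|\langle\chi u_k,v_k\rangle|\le\|u_k\|_{3B}\|v_k\|_2$, we obtain
$$|\langle u,g\rangle|\le CKr^{-\gamma_p}\|g\|_{p'}\sum_{j=0}^k\|u_j\|_{4B}.$$
This proves (5) with $4B$ in place of $2B$. To obtain $2B$, cover $B$ by boundedly many balls of radius $r/4$ centred in $B$. ∎

Combining (5) with (4), we see that $(S_{p,k})$ implies
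$$\|1_BT_r^i1_E\|_{2\to p}\le C_ir^{-\gamma_p}e^{-c_i(\operatorname{dist}(B,E)/r)^\beta}\tag{6}$$
for balls $B$ of radius $r<R$, measurable sets $E$, and integers $i\ge1$.

**Proposition 5 (self-improvement).** If $2<p<\infty$ and $(S_{p,k})$ holds, then $(S_{q,2k})$ holds for some finite $q>p$.

*Proof.* Fix $h<R$ and let $u=J_h^{2k}f$ with $\|f\|_2=1$. For $0\le j\le k$,
$$h^{2mj}A^ju=J_h^k(1-J_h)^jJ_h^{k-j}f.$$
So both $u$ and $U=\sum_{j=1}^kh^{2mj}|A^ju|$ have $L^p$ norm at most $Ch^{-\gamma_p}$. By (5) and Hölder's inequality, every ball $B$ of radius $r\le h$ satisfies
$$[u]_{p,B}\le C[u]_{2,2B}+C(r/h)^{2m}[U]_{p,2B}.$$

Define
$$G(x)=\sum_{n\ge0}2^{-2mn}[U]_{p,B(x,2^{2-n}h)}.$$
If $2^{-n-1}h<r\le2^{-n}h$ and $x\in2B$, then $2B\subset B(x,2^{2-n}h)$, and the two radii are comparable. Hence $(r/h)^{2m}[U]_{p,2B}\le C\inf_{2B}G$, and
$$[u]_{p,B}\le C\big([u]_{2,2B}+[G]_{p,2B}\big)\qquad(r\le h).$$

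For $q\ge p$, Young's convolution inequality gives $\|[U]_{p,B(\cdot,\rho)}\|_q\le C\rho^{\gamma_p-\gamma_q}\|U\|_p$. Fix a finite $p_1>p$ with $\gamma_{p_1}-\gamma_p\le m$. Summing the series, we get
$$\|G\|_q\le Ch^{-\gamma_q}\qquad(p\le q\le p_1).$$

By (F1) there is $q\in(p,p_1)$, independent of $h$ and $f$, such that every ball $B$ of radius $h$ satisfies
$$\|u\|_{L^q(B)}\le Ch^{\gamma_p-\gamma_q}\|u\|_{L^p(2B)}+C\|G\|_{L^q(2B)}.$$
Cover $\mathbb R^d$ by such balls, with bounded overlap of their doubles. Taking $\ell^q$ norms and using $\ell^p\subset\ell^q$ gives $\|u\|_q\le Ch^{-\gamma_q}$. ∎

## 4. Proofs of Theorem A and Corollary D

The next lemma is a resolvent version of Nash's argument, with the supremum device of Coulhon [Co].

**Lemma 6.** Let $2<p\le\infty$ and $2mk>\gamma_p$. Suppose that $\|J_h\|_{p\to p}$ is bounded for $0<h<h_0$, where $0<h_0\le R$, and $h_0=\infty$ if $R=\infty$. Then $(S_{p,k})$ holds.

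*Proof.* Write $\gamma=\gamma_p$ and $H_h=J_h^*$. The operators $H_h$, $h<h_0$, are uniformly bounded on $L^{p'}$ and $L^2$. Fix $q>2$ admissible in (V2), and define $\tau\in(0,1)$ by $\frac12=\frac{1-\tau}{p'}+\frac\tau q$. Then $\tau\gamma_q=(1-\tau)\gamma$. Hölder's inequality, (V2) and (1) give, for $s<h_0$,
$$\|H_sw\|_2\le\|H_sw\|_{p'}^{1-\tau}\|H_sw\|_q^\tau\le C(s^{-\gamma}\|w\|_{p'})^{1-\tau}\|w\|_2^\tau.\tag{7}$$

Fix $h_1<h_0$ and $g\in L^2$ with $\|g\|_{p'}=1$. Put
$$X=\sup_{0<h\le h_1}h^\gamma\|H_h^kg\|_2<\infty.$$
Let $h\le h_1$ and $s=\rho h$ with $0<\rho<1$. We have $(1-H_s)H_h=\rho^{2m}(1-H_h)H_s$. Write $1=xP(x)+(1-x)^k$ with a polynomial $P$. Then
$$H_h^kg=H_sw+\rho^{2mk}(1-H_h)^kH_s^kg,\qquad w=P(H_s)H_h^kg.$$
Here $\|w\|_{p'}\le C$ and $\|w\|_2\le Ch^{-\gamma}X$. By (7),
$$X\le C\rho^{-\gamma(1-\tau)}X^\tau+2^k\rho^{2mk-\gamma}X.$$
Choosing $\rho$ small gives $X\le C$, independently of $g$ and $h_1$. By duality, $(S_{p,k})$ holds for $h<h_0$.

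If $h_0\le h<R<\infty$, put $s=h_0/2$ and write $J_h^k=J_s^k[(1+s^{2m}A)J_h]^k$. The bracket is a convex combination of $1$ and $J_h$, so it is an $L^2$ contraction. This gives the bound for the remaining $h$. ∎

Let $(H_p)$ denote the following statement: for every $\theta\in(\omega,\pi)$,
$$\|\varphi(A)\|_{p\to p}\le C_\theta\|\varphi\|_\infty\qquad(\varphi\in H_0^\infty(\Sigma_\theta)).$$
The next proof follows the scheme of [BK, A].

**Lemma 7.** If $(S_{q,k})$ holds with $2<q<\infty$, then $(H_p)$ holds for $2\le p<q$.

*Proof.* We may assume $\theta<\pi/2$ and $\|\varphi\|_\infty\le1$. We may also replace $\varphi$ by $\varphi(z)(1+\varepsilon z)^{-k}$ and let $\varepsilon\to0$ at the end, using Fatou's lemma.

We apply (F2) with $p_0=q'$ to
$$T=\varphi(A)^*,\qquad P_r=1-(1-T_r^*)^d\ \ (r<R),\qquad P_r=0\ \ (r\ge R).$$
These operators act on $L^2(\mathbb R^d)$ by restriction to $\Omega$ and extension by zero. The $L^2$ bound for $T$ comes from (F3).

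If $r\ge R$ and $B$ meets $\Omega$, then $\Omega\subset2B$, so the hypotheses hold trivially. Let $r<R$. The bound for $P_r$ is the dual of (6).

Next, $T(1-P_r)=\psi(A)^*$, where $\psi(z)=\varphi(z)(1-e^{-r^{2m}z})^d$ satisfies $|\psi(z)|\le|r^{2m}z|^d$. For $j\ge2$ we have $\operatorname{dist}(2B,C_j)\ge2^{j-1}r$. By (5), the Cauchy integral and (3),
$$\begin{aligned}\|1_B\psi(A)1_{C_j}\|_{2\to q}&\le Cr^{-\gamma_q}\sum_{i=0}^k\|1_{2B}(r^{2m}A)^i\psi(A)1_{C_j}\|_{2\to2}\\&\le Cr^{-\gamma_q}\sum_{i=0}^k\int_0^\infty(r^{2m}t)^{d+i}e^{-c2^jrt^{1/2m}}\frac{dt}t\\&\le Cr^{-\gamma_q}2^{-2mdj}.\end{aligned}$$
The dual of this is the remaining hypothesis of (F2). So $T$ is $L^{p'}$-bounded for $q'<p'\le2$, uniformly in $\varphi$. ∎

**Proof of Theorem A.**

*Step 1: $(H_p)$ implies 2, 4 and 5, for any $p\in(1,\infty)$.* Let $\omega<\theta'<\min\{\theta,\pi/2\}$. The functions
$$\frac{1-e^{-tz}}{1+\varepsilon z},\qquad\frac z{(\lambda+z)(1+\varepsilon z)}\qquad(t,\varepsilon>0,\ \lambda\in\Sigma_{\pi-\theta})$$
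belong to $H_0^\infty(\Sigma_{\theta'})$ and are uniformly bounded. Letting $\varepsilon\to0$ shows that $e^{-tA}$ and $\lambda(\lambda+A)^{-1}$ are uniformly $L^p$-bounded. In particular, 2 holds.

By density, the extended semigroup is weakly continuous, hence strongly continuous. The extensions of $(\lambda+A)^{-1}$ satisfy the resolvent identity and agree with $(\lambda+A_p)^{-1}$ for $\lambda>0$. They are therefore the resolvents of $A_p$, and $A_p$ is sectorial of angle $\omega$. Now $(H_p)$ gives 5, and (F3) gives 4.

Each of 2, 4 and 5 implies 1; for 2, use the Laplace transform.

*Step 2: $p>2$.* Condition 1 implies $(S_{p,k})$ for large $k$, by Lemma 6. Next, $(S_{p,k})$ implies 3, because $T_h=J_h^k(1+h^{2m}A)^kT_h$. Conversely, 3 gives
$$\|e^{-th^{2m}A}\|_{2\to p}\le Ch^{-\gamma_p}\min\{t,1\}^{-\gamma_p/2m}\qquad(t>0,\ h<R).$$
Inserting this into
$$J_h^k=\frac1{(k-1)!}\int_0^\infty t^{k-1}e^{-t}e^{-th^{2m}A}\,dt$$
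yields $(S_{p,k})$ for $2mk>\gamma_p$.

By Proposition 5 and Lemma 7, $(S_{p,k})$ implies $(H_s)$ for all $s\in[2,q)$, for some $q>p$. Together with Step 1, this proves the equivalence. It also shows that $[2,q)\subset\mathcal I(A)$ for some $q>p$ whenever $p\in\mathcal I(A)$.

If $\gamma_p\le m$, then $(S_{p,1})$ holds by (V2) and (1), so $p\in\mathcal I(A)$.

*Step 3: conclusion.* For $p=2$ all five conditions hold. For $p<2$, each of 1, 3 and $(H_p)$ is equivalent to the same statement for $A^*$ and $p'$. Step 2 for $A^*$ thus completes the proof of the equivalence and of openness.

Finally, let $\Omega$ be bounded. Lemma 6 uses 1 only for small $t$. If 2 holds for small $t$, then the semigroup is exponentially bounded on $L^p$, and the Laplace transform gives 1 for small $t$. ∎

**Proof of Corollary D.** By Lemma 6, both $A$ and $A^*$ satisfy $(S_{\infty,k})$, and hence (6) with $p=\infty$. Let $t=2h^{2m}$, and let $Q,Q',Q''$ run through the grid of cubes of side $h$. Then
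$$\|1_Qe^{-tA}1_{Q'}\|_{1\to\infty}\le\sum_{Q''}\|1_QT_h1_{Q''}\|_{2\to\infty}\|1_{Q''}T_h1_{Q'}\|_{1\to2}\le Ch^{-d}e^{-c(\operatorname{dist}(Q,Q')/h)^\beta}.$$
The Dunford–Pettis theorem gives the kernel and its bound. ∎

## 5. Proof of Theorem B

Since $\mathcal I(\widetilde A)$ is an interval containing $2$, duality reduces the claim to a single exponent $p\in\mathcal I(A)$ with $p>2$. By Theorem A we may fix $q\in\mathcal I(A)$ with $q>p$.

Let $\delta\le\kappa/2$. Then $\widetilde A$ is elliptic with constants $\kappa/2$ and $2\Lambda$. Put $\widetilde T_h=e^{-h^{2m}\widetilde A}$. We use an iteration over scales in the spirit of Campanato.

*Two $L^2$ estimates.* We have
$$\langle[(\widetilde A-z)^{-1}-(A-z)^{-1}]f,g\rangle=(\mathfrak a-\widetilde{\mathfrak a})\big((\widetilde A-z)^{-1}f,(A^*-\bar z)^{-1}g\big).$$
So the resolvents differ by at most $C\delta/|z|$ outside a fixed sector of angle less than $\pi/2$. The Cauchy integral gives
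$$\|T_h-\widetilde T_h\|_{2\to2}\le C\delta.\tag{8}$$
For $v\in V$, (1) gives
$$|\langle Ae^{-tA}v,g\rangle|=|\mathfrak a(v,e^{-tA^*}g)|\le Ct^{-1/2}\|D^mv\|_2\|g\|_2.$$
Integrating in $t$, and arguing likewise for $\widetilde A$, we get
$$\|v-T_hv\|_2+\|v-\widetilde T_hv\|_2\le Ch^m\|D^mv\|_2.\tag{9}$$

*One step.* With $Q$ running through the standard grid of side $h$, put
$$\|f\|_{q,h}=h^{-\gamma_q}\Big(\sum_Q\|f\|_Q^q\Big)^{1/q}.$$
For integers $n\ge2$,
$$\|f\|_{q,h}\le\|f\|_q,\qquad\|f\|_{q,h}\le h^{-\gamma_q}\|f\|_2,\qquad\|f\|_{q,h/n}\le n^{\gamma_q}\|f\|_{q,h}.$$
The geometric mean of (4) and (8) gives
$$\|1_Q(T_h-\widetilde T_h)1_{Q'}\|_{2\to2}\le C\delta^{1/2}e^{-c\operatorname{dist}(Q,Q')/h}.$$
Apply Young's inequality on $\mathbb Z^d$ to this bound and to (6). For $h<R$ we obtain
$$\|(T_h-\widetilde T_h)f\|_{q,h}\le C\delta^{1/2}\|f\|_{q,h},\qquad\|T_hf\|_q\le L\|f\|_{q,h},$$
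where $L$ depends only on $A$ and $q$.

Define $\tau\in(0,1)$ by $\frac1p=\frac{1-\tau}2+\frac\tau q$. First choose $n\ge2$ with $(L+1)^\tau n^{-m(1-\tau)}\le\frac12$. Then choose $\delta$ with $Cn^{\gamma_q}\delta^{1/2}\le1$. It follows that
$$\|\widetilde T_hf\|_{q,h/n}\le(L+1)\|f\|_{q,h}\qquad(h<R).\tag{10}$$

*Iteration.* Let $\|f\|_2=1$ and $h<R$. Put
$$h_i=hn^{-i},\qquad f_0=f,\qquad f_{i+1}=\widetilde T_{h_i}f_i,\qquad u_i=T_{h_i}f_i.$$
By (10),
$$\|u_i\|_q\le(L+1)^{i+1}h^{-\gamma_q}.$$

Define $b\in(1,2)$ by $b^{2m}=\sum_{i\ge0}n^{-2mi}$, and put $u=\widetilde T_{bh}f$. Then $u=\widetilde T_{bh_i}f_i$ for every $i$. For $i\ge1$, (1) gives $\|D^mf_i\|_2\le Ch^{-m}$. By (9), and trivially for $i=0$,
$$\|u_i-u\|_2\le Cn^{-mi}.$$

Since $\gamma_p=\tau\gamma_q$, Hölder's inequality gives $\|u_0\|_p\le Ch^{-\gamma_p}$ and $\|u_{i+1}-u_i\|_p\le C2^{-i}h^{-\gamma_p}$. Summing yields $\|\widetilde T_{bh}\|_{2\to p}\le Ch^{-\gamma_p}$ for all $h<R$. So $\widetilde A$ satisfies condition 3 of Theorem A. ∎

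## 6. Proof of Theorem C

### 6.1 Part (a)

In case (D), put $\Phi u=|D^mu|$ and let $h>0$. In case (T), put $\Phi u=\sum_{l\le m}|\nabla^lu|$ and let $0<h\le1$. As $\Omega$ is then bounded, these $h$ suffice for condition 3.

*Two preliminary inequalities.* Fix $x_0\in\Omega$ and put $\rho=|x-x_0|$. The extension operator and the Hardy–Rellich inequality $\|\rho^{-j}g\|_{L^2(\mathbb R^d)}\le C\|\nabla^jg\|_{L^2(\mathbb R^d)}$, valid for $2j<d$, give
$$\sum_{l\le m}\|\rho^{l-m}D^lv\|_2\le C\big(\|D^mv\|_2+h^{-m}\|v\|_2\big)\qquad(v\in V).\tag{11}$$
Here $C$ depends only on $d,m,N$ and, in case (T), on $M$.

With $I_j$ the Riesz potential, we also have
$$|v|\le CI_m(\Phi v)\quad\text{a.e. in }\Omega\qquad(v\in V).\tag{12}$$
In case (D) this is classical. In case (T) it follows by iterating the inequality $|g|\le CI_1(|g|+|\nabla g|)$ for $g\in W^{1,2}_\Gamma(\Omega)$, which we now check.

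Cover $\overline{\partial\Omega\setminus\Gamma}$ by finitely many charts. In each chart, use the potential estimate on convex sets [GT, Lemma 7.16] and a bi-Lipschitz change of variables. Outside the charts, apply the classical estimate to $(1-\chi)g\in W_0^{1,2}(\Omega)$, where $\chi$ is supported in the union of the charts and equals $1$ near $\overline{\partial\Omega\setminus\Gamma}$. The constant in (12) may depend on $\Omega$, but it will not affect the exponent.

*A weighted estimate.* For $0<s\le h$ and $0<a\le1/4$, let
$$w=\Big(\frac{h^2+\rho^2}{s^2+\rho^2}\Big)^{a/2}.$$
Then $w^{\pm1}\in C_b^\infty$ and $w\le2+(h/\rho)^m$. Also $|\nabla^iw^{\pm1}|\le Ca\,w^{\pm1}\rho^{-i}$ for $1\le i\le m$. By (2) and (11),
$$|\mathfrak a(w^{-1}v,wv)-\mathfrak a(v,v)|\le C_0a\Lambda\big(\|D^mv\|_2^2+h^{-2m}\|v\|_2^2\big),$$
where $C_0\ge2$ has the same dependence as the constant in (11). Fix
$$a=\frac\kappa{2C_0\Lambda}.$$

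Let $u=T_hf$ with $\|f\|_2=1$, and let $v=wu$. By (11) and (1), $\|wu\|_2+h^{2m}\|wAu\|_2\le C$. Since $\mathfrak a(w^{-1}v,wv)=\langle wAu,wu\rangle$, ellipticity and the choice of $a$ give $\|D^mv\|_2\le Ch^{-m}$.

By (2), and since $\rho\le R<\infty$ in case (T), we have $w\Phi u\le C\sum_{l\le m}\rho^{l-m}|D^lv|$. So (11) gives $\|w\Phi u\|_2\le Ch^{-m}$. On $B(x_0,s)$ we have $w\ge\frac12(h/s)^a$. Hence
$$\|\Phi u\|_{B(x_0,s)}\le Ch^{-m}(s/h)^a.\tag{13}$$
This also holds for $s>h$, because $\|\Phi u\|_2\le Ch^{-m}$.

*Conclusion.* We use the argument of Hedberg and Adams [Ad]. Split the potential in (12) at distance $s$, and apply (13) on the outer dyadic annuli. Let $\mathcal M$ be the Hardy–Littlewood maximal operator. Since $m+a<d/2$,
$$|u|\le C\big(s^m\mathcal M(\Phi u)+h^{-m-a}s^{m+a-d/2}\big)\qquad(s>0).$$
Optimizing in $s$ gives
$$|u|\le C\,\mathcal M(\Phi u)^{1-\nu}h^{-(m+a)\nu},\qquad\nu=\frac{2m}{d-2a}<1.$$
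For $q=2/(1-\nu)$, the maximal theorem yields $\|u\|_q\le Ch^{-m-a\nu}=Ch^{-\gamma_q}$. Thus $q\in\mathcal I(A)$, and
$$\frac12-\frac1q=\frac m{d-2a}\ge\frac md+\frac m{C_0d^2}\,\frac\kappa\Lambda.$$
The same argument for $A^*$ gives $q'\in\mathcal I(A)$. ∎

### 6.2 Part (b)

We adapt De Giorgi's example [DG] to order $2m$. Let $0<a\le1/4$, and put
$$s=\tfrac d2-m-a>0,\qquad t=\tfrac d2-m+a.$$
For $\alpha\in\{s,t\}$ let
$$u_\alpha(x)=x|x|^{-1-\alpha},\qquad\xi_\alpha=|x|^{\alpha+m}\nabla^mu_\alpha.$$
The tensor fields $\xi_\alpha$ are homogeneous of degree $0$ and $O(d)$-equivariant. So their lengths and the angle $\vartheta$ between them are constant. The lengths are bounded in terms of $d$ and $m$.

*The angle.* Put $P(\alpha)=\prod_{i=1}^{m-1}(\alpha+i)\ge1$. At $x=e_1$,
$$\partial_1^m(u_\alpha)_1=(-1)^m\alpha P(\alpha),\qquad\partial_1^{m-1}\partial_2(u_\alpha)_2=(-1)^{m-1}P(\alpha).$$
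The corresponding $2\times2$ minor of $(\xi_s,\xi_t)$ has modulus at least $t-s=2a$. Hence $\sin\vartheta\ge c_1a$ with $c_1=c_1(d,m)>0$.

*A divergence-free field.* Let $\zeta$ be the component of $\xi_s$ orthogonal to $\xi_t$, and let $\sigma=|x|^{-s-m}\zeta$. By equivariance and homogeneity,
$$(\nabla^m)^*\sigma=b\,x|x|^{-1-s-2m}\quad\text{on }\mathbb R^d\setminus\{0\}$$
for some constant $b$. Test this with $\phi(L^{-1}\log|x|)u_t$, where $0\le\phi\in C_c^\infty(\mathbb R)$, $\int\phi=1$ and $L\ge1$.

As $s+t+2m=d$, the right side gives $bL|S^{d-1}|$. On the left, the term with no derivative on the cutoff vanishes, because $\zeta\perp\xi_t$. The other terms are $O(L^{-1}|x|^{-d})$ on an annulus of logarithmic width $O(L)$, so their integral is $O(1)$. Letting $L\to\infty$ gives $b=0$.

*The coefficients.* Let $\mu(x)$ be the rotation that takes $\xi_s/|\xi_s|$ to $\zeta/|\zeta|$ in the plane they span and fixes the orthogonal complement. If the two vectors coincide, let $\mu$ be the identity. The cosine of the rotation angle is $\sin\vartheta$. So $\mu$ is real, smooth away from $0$, and pointwise elliptic with $\Lambda=1$ and $\kappa=c_1a$. Moreover, $\mu\nabla^mu_s$ is a constant multiple of $\sigma$.

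Let $\Omega$ be the unit ball and $V=W_0^{m,2}$. Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $0$. Then $u=\chi u_s\in V$, because $s+m<d/2$.

Since $d>2m$, the space $C_c^\infty(\Omega\setminus\{0\})$ is dense in $V$. It follows that $u\in\operatorname{dom}A$ and $Au\in C_c^\infty(\Omega\setminus\{0\})$. This space is invariant under $A$, so $u\in\operatorname{dom}A^k$ for every $k$.

But $u\notin L^p$ for $p=d/s$. Hence $(S_{p,k})$ fails for every $k$, and $p\notin\mathcal I(A)$. Finally,
$$\frac12-\frac1p=\frac{m+a}d=\frac md+\frac1{c_1d}\,\frac\kappa\Lambda.\qquad∎$$
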